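\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Col}{\mathsf{Colour}}
\newcommand{\Shr}{\mathsf{Shrink}}

\title{On Approximate Colouring of Polygon Visibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the chromatic number of a polygon visibility graph can be
approximated. For simple polygons, we give a polynomial-time
$9$-approximation algorithm, and we prove that every ratio below $2$ is
NP-hard to achieve. For polygons with $h$ holes, we achieve the ratio
$9(h+1)$, and we prove that the ratio $h^{1-\varepsilon}$ is NP-hard to
achieve for every $\varepsilon>0$.
\end{abstract}

\section{Introduction}

The \emph{visibility graph} of a polygon $P$ has the vertices of $P$ as its
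vertices, two of them being adjacent if the segment between them avoids the
exterior of $P$. Polygons are simple except in Section~\ref{sec:holes},
where holes are allowed. Input polygons have rational coordinates.

We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique
number of a graph $G$. A \emph{fractional colouring} of $G$ gives a weight
$\lambda_I\ge0$ to each independent set $I$, so that the sets containing any
one vertex have total weight at least $1$. The least possible value of
$\sum_I\lambda_I$ is the \emph{fractional chromatic number} $\chi_f(G)$. It
satisfies $\omega(G)\le\chi_f(G)\le\chi(G)$.

The complexity of colouring polygon visibility graphs was posed as a problem
by Lin and Skiena~\cite{LS}. \c{C}a\u{g}{\i}r{\i}c{\i}, Hlin\v{e}n\'y and
Roy~\cite{CHR} proved that $k$-colourability is polynomial for $k\le4$ and
NP-complete for $k\ge5$, and that with holes it is NP-complete already for
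$k=4$. They asked whether the hard cases admit approximation algorithms.

Later work has bounded the chromatic number in terms of the clique number.
Davies, Krawczyk, McCarty and Walczak~\cite{DKMW} split the visibility graph
of a simple polygon into three so-called capped graphs, and coloured it with
$3\cdot4^{\omega-1}$ colours in polynomial time. Wang~\cite{Wang} recently
proved that $\chi\le18\omega^3$ for capped graphs, which gives
$\chi\le54\omega^3$ for simple polygons. For a $k$-colourable visibility
graph, the better of these bounds amounts to $O(k^3)$ colours.

In this paper we bring the number of colours down to linear in $k$, and so
answer the question of~\cite{CHR}. In Section~\ref{sec:alg}, we colour the
visibility graph $G$ of a simple polygon with at most
$9\chi_f(G)\le9\chi(G)$ colours in polynomial time. In
Section~\ref{sec:hard}, we show that no ratio below $2$ is achievable unless
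$\mathrm P=\mathrm{NP}$; the hardness of $5$-colourability excludes only
ratios below $6/5$. In Section~\ref{sec:holes}, we show that with $h$ holes
the ratio $9(h+1)$ is achievable, and that the exponent of $h$ cannot be
lowered unless $\mathrm P=\mathrm{NP}$.

\section{Approximately colouring visibility graphs}\label{sec:alg}

A graph with linearly ordered vertices is \emph{capped} if, whenever
$a<b<c<d$ and $ac,bd$ are edges, $ad$ is an edge too. By~\cite{DKMW}, it is
enough to colour capped graphs, at the cost of a factor of $3$.

Our algorithm computes an optimal fractional colouring of a capped graph and
rounds it in one sweep from right to left. Every vertex keeps a palette of
colours. The palettes shrink during the sweep, and their sizes are dictated
by the fractional colouring. The left neighbours of the current vertex have
nested palettes. A vertex gets its colour once its palette is guaranteed to
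be noticeably larger than those nested inside it. We will show that the
prescribed sizes always drop enough to let us discard the colours which a
vertex has to avoid. This leads to the following theorem.

\begin{theorem}\label{thm:main}
Given a simple polygon and an induced subgraph $G$ of its visibility graph,
one can compute in polynomial time a proper colouring of $G$ with at most
$9\chi_f(G)\le9\chi(G)$ colours. Instead of the polygon, it suffices to know
the order of the vertices of $G$ along its boundary.
\end{theorem}

\subsection{Rounding a fractional colouring of a capped graph}

In this subsection, $G=(V,E)$ is a capped graph on $V=\{1,\dots,n\}$. Left
and right neighbours of a vertex are its smaller and larger neighbours. For
an edge $ut$ with $u<t$, put
\[
 D(u,t)=\{a\le u: at\in E\},\qquad A(u,t)=D(u,t)\setminus\{u\}.
\]
For $u=t$, put $A(u,t)=\emptyset$. In both cases, let $B(u,t)$ be the set of
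left neighbours of $u$ which are not in $A(u,t)$. The sets $D(u,t)$ and
their monotonicity also appear in~\cite{Wang}, where edges are ranked by the
clique numbers of these sets.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] If $a<u<t$, $ut\in E$, and $a$ has a neighbour in $(u,t]$, then
$at\in E$.
\item[(b)] If $at,us\in E$ and $a\le u<t\le s$, then
$D(a,t)\subseteq D(u,s)$.
\item[(c)] No vertex of $B(u,t)$ has a neighbour in $(u,t]$, and all
vertices of $A(u,t)$ precede all vertices of $B(u,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates the definition of a capped graph. It implies (b) and the
first half of (c). If $x\in B(u,t)$ precedes $a\in A(u,t)$, then $x$ has the
neighbour $u$ in $(a,t]$. So $xt\in E$ by (a), a contradiction.
\end{proof}

Fix a fractional colouring $\lambda$ of $G$. For $S\subseteq V$ and
$u\in V$, define
\[
 \mu(S)=3\sum_{I:\,I\cap S\ne\emptyset}\lambda_I,\qquad
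 \mu(u\mid S)=\mu(S\cup\{u\})-\mu(S).
\]
Thus $\mu(u\mid S)$ is three times the weight of the independent sets which
contain $u$ and avoid $S$. Two properties follow.
\begin{enumerate}
\item[(M1)] As $S$ grows, $\mu(S)$ does not decrease and $\mu(u\mid S)$ does
not increase.
\item[(M2)] Adding neighbours of $u$ to $S$ does not change $\mu(u\mid S)$.
In particular, $\mu(u\mid S)\ge3$ if all vertices of $S$ are neighbours
of~$u$.
\end{enumerate}
Call an edge $ut$ with $u<t$ \emph{heavy} if $\mu(u\mid A(u,t))\ge2$.
Lemma~\ref{lem:basic}(b) and (M1) give a third property.
\begin{enumerate}
\item[(M3)] If $ut,us\in E$, $u<t\le s$, and $us$ is heavy, then $ut$ is
heavy.
\end{enumerate}

The algorithm keeps a partial colouring $c$ and, for every vertex $u$, a
\emph{palette} $L_u$ and a set $D_u\subseteq V$. It uses two operations.
\begin{description}
\item[$\Col(u,t)$.] Let
$Z=A(u,t)\cup\{a\in B(u,t):\mu(u\mid D_a)\ge2\}$. Choose
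$c(u)\in L_u\setminus\bigcup_{a\in Z}L_a$ different from the colours of all
coloured neighbours of $u$.
\item[$\Shr(u,t)$.] Let $F$ consist of $c(t)$ and the colours of the
coloured vertices of $B(u,t)$. Replace $L_u$ by a subset of $L_u\setminus F$
of size exactly $\lfloor\mu(D(u,t))\rfloor$ which contains $L_a$ for every
$a\in A(u,t)$, and contains $c(u)$ if $u$ is coloured. Then set
$D_u:=D(u,t)$.
\end{description}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1:} rounding a fractional colouring of a capped graph

\smallskip
Set $D_u:=V$ and $L_u:=\{1,\dots,\lfloor\mu(V)\rfloor\}$ for all $u\in V$.\\
\textbf{For} $t=n,n-1,\dots,1$ (\emph{round} $t$):\\
\hspace*{1.5em}\textbf{if} $t$ is uncoloured, perform $\Col(t,t)$;\\
\hspace*{1.5em}\textbf{for} each left neighbour $u$ of $t$, in increasing
order:\\
\hspace*{3em}\textbf{if} $u$ is uncoloured and $ut$ is heavy, perform
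$\Col(u,t)$;\\
\hspace*{3em}perform $\Shr(u,t)$.
\end{minipage}}
\end{center}

We have to prove that every operation can be carried out, whatever choices
were made before it. In the next four lemmas, we assume that all earlier
operations have succeeded.

Some facts are immediate from the rules and Lemma~\ref{lem:basic}(b). The
partial colouring is proper. The sets $L_u$ and $D_u$ never grow, and
\[
 u\in D_u,\qquad |L_u|=\lfloor\mu(D_u)\rfloor,\qquad
 c(u)\in L_u\ \text{ if $u$ is coloured}.
\]
Moreover, when the algorithm reaches $u$ in round $t$, the largest vertex
$p$ of $A(u,t)$, if there is one, has $D_p=D(p,t)=A(u,t)$.

\begin{lemma}\label{lem:nested}
Throughout round $t$, if $a<b$ and $a$ has a neighbour in $(b,t]$, then
$L_a\subseteq L_b$ and $D_a\subseteq D_b$. In particular, these inclusions
hold for any two vertices $a<b$ of $A(u,t)\cup B(u,t)$.
\end{lemma}

\begin{proof}
The inclusions hold initially, and the condition on $a,b$ only gets more
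restrictive as $t$ decreases. In round $t$, only $\Shr(b,t)$ could destroy
them. If this operation occurs, then $a\in A(b,t)$ by
Lemma~\ref{lem:basic}(a). So the new $L_b$ contains $L_a$, and
$D_a=D(a,t)\subseteq D(b,t)$. For the last statement, note that $a$ is
adjacent to $u$ or to $t$, and both lie in $(b,t]$.
\end{proof}

The next lemma says that a coloured vertex of $B(u,t)$ which spoils one
colour of $L_u$ also provides two spare ones.

\begin{lemma}\label{lem:spare}
Consider the moment just before $\Col(u,t)$ or $\Shr(u,t)$. Let $X$ be a set
of coloured vertices of $B(u,t)$ whose colours lie in $L_u$. Let
$S\subseteq D_u\setminus\{u\}$ be either empty, or equal to $D_z$ for a
vertex $z\in A(u,t)\cup B(u,t)$ which precedes all of $X$. Then
\[
 \mu(D_u)\ge\mu(S\cup\{u\})+2|X|.
\]
\end{lemma}

\begin{proof}
Let $x\in X$. Since $x<t$, it was coloured by an operation $\Col(x,w)$ with
$w\ge t$ and $xw$ heavy. We have $w>u$, because if $u=t$ then no operation
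of round $t$ has been performed yet. Now $D_x=D(x,w')$ for some $w'\le w$,
and so (M3) gives
\begin{equation}\label{eq:two}
 \mu(x\mid D_x\setminus\{x\})\ge2 .
\end{equation}

We claim that $x\in D_u$. Otherwise $D_u=D(u,s)$ for some $s>t$, and
$x\in B(u,s)$. Then $w>s$ by Lemma~\ref{lem:basic}(c). Hence $x$ was
coloured before $\Shr(u,s)$, and that operation excluded $c(x)$ from $L_u$,
a contradiction.

Write $X=\{x_1<\dots<x_m\}$. If $S=D_z$, then $D_z\ne V$, so $S$ has no
vertex larger than $z$. By Lemma~\ref{lem:nested}, we get
$S\cup\{x_1,\dots,x_{i-1}\}\subseteq D_{x_i}\setminus\{x_i\}$ for each $i$.
As $u$ is adjacent to $x_i$, it follows from (M1), (M2) and~\eqref{eq:two}
that
\[
 \mu(x_i\mid S\cup\{u,x_1,\dots,x_{i-1}\})\ge2 .
\]
We sum over $i$ and use $S\cup\{u\}\cup X\subseteq D_u$.
\end{proof}

\begin{lemma}\label{lem:colour}
The operation $\Col(u,t)$ can be carried out.
\end{lemma}

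\begin{proof}
If $Z=\emptyset$, put $S=Q=\emptyset$. Otherwise let $z=\max Z$, $S=D_z$ and
$Q=L_z$. Then $|Q|=\lfloor\mu(S)\rfloor$, and $Q=\bigcup_{a\in Z}L_a$ by
Lemma~\ref{lem:nested}. We have
\begin{equation}\label{eq:gain}
 \mu(u\mid S)\ge2 .
\end{equation}
Indeed, this follows from (M2) if $Z=\emptyset$, and from the definition of
$Z$ if $z\in B(u,t)$. If $z\in A(u,t)$, then $S=A(u,t)$ and $ut$ is heavy.
In particular, $u\notin S$.

We next show that $S\subseteq D_u$. We may assume that $Z\neq\emptyset$ and
$D_u=D(u,s)$ with $s>t$. Since $S\ne V$, we have $S=D(z,s')$ for some $s'$.
Here $s'>u$, as no operation of round $u$ has been performed yet. If
$s'\le s$, then $S\subseteq D_u$ by Lemma~\ref{lem:basic}(b). Suppose that
$s'>s$. Then $D_z$ was not reset in round $s$, so $zs\notin E$. Also
$s'\ne t$, so $z\in B(u,t)$, and hence $z\in B(u,s)$. By
Lemma~\ref{lem:basic}(c), every vertex of $A(u,s)$ precedes $z$. It also has
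the neighbour $s$ in $(z,s']$, so $A(u,s)\subseteq S$ by
Lemma~\ref{lem:basic}(a). Now \eqref{eq:gain} and (M1) show that $us$ is
heavy. But then $u$ would have been coloured by the end of round $s$, a
contradiction.

Let $X$ be the set of coloured vertices of $B(u,t)$ with colours in
$L_u\setminus Q$. If $z$ exists, then it precedes all of $X$, because a
coloured vertex $x\le z$ of $B(u,t)$ has $c(x)\in L_x\subseteq Q$.
Lemma~\ref{lem:spare} and~\eqref{eq:gain} give
\[
 |L_u|\ge|Q|+2+2|X| .
\]
So some colour $\alpha\in L_u\setminus Q$ is not used on $X$ and, if $u<t$,
differs from $c(t)$.

It remains to check that no neighbour of $u$ has colour $\alpha$. Colours
used on $A(u,t)$ lie in $Q$, and $B(u,t)$ is dealt with by the definition of
$X$. The colour of a neighbour $v>t$ was excluded from $L_u$ by $\Shr(u,v)$.
Finally, a coloured neighbour $v$ with $u<v<t$ got its colour from some
$\Col(v,w)$ with $w>t$. As $u$ has the neighbour $t$ in $(v,w]$, we have
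$u\in A(v,w)$, and thus $c(v)\notin L_u$.
\end{proof}

\begin{lemma}\label{lem:shrink}
The operation $\Shr(u,t)$ can be carried out.
\end{lemma}

\begin{proof}
Put $\ell=\lfloor\mu(D(u,t))\rfloor$ and $Q=\bigcup_{a\in A(u,t)}L_a$. Let
$Q'=Q\cup\{c(u)\}$ if $u$ is coloured, and $Q'=Q$ otherwise. It suffices to
prove that
\[
 Q'\subseteq L_u\setminus F\qquad\text{and}\qquad
 |Q'|\le\ell\le|L_u\setminus F| .
\]

Lemma~\ref{lem:nested} gives $Q'\subseteq L_u$. If $u$ is coloured, then
$c(u)\notin F$ because $c$ is proper. The colour $c(t)$ was excluded from
every $L_a$, $a\in A(u,t)$, earlier in this round. A coloured vertex
$x\in B(u,t)$ got its colour from some $\Col(x,w)$ with $w\ge t$. By
Lemma~\ref{lem:basic}(c) and (a), we have $A(u,t)\subseteq A(x,w)$, and so
$c(x)\notin Q$. This proves the inclusion.

By Lemma~\ref{lem:nested}, $|Q|=\lfloor\mu(A(u,t))\rfloor\le\ell$. If $u$ is
coloured, then $ut$ is heavy by (M3), and $|Q|\le\ell-2$. Hence
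$|Q'|\le\ell$.

For the last inequality, let $X$ be the set of coloured vertices of $B(u,t)$
with colours in $L_u$. Lemma~\ref{lem:spare} applies with $S=A(u,t)$, by
Lemma~\ref{lem:basic}(b) and (c), and gives $|L_u|\ge\ell+2|X|$. We have two
cases.

\paragraph{Case 1: $X\ne\emptyset$ or $c(t)\notin L_u$.}
Then $|L_u\cap F|\le2|X|$, and we are done.

\paragraph{Case 2: $X=\emptyset$ and $c(t)\in L_u$.}
Then $|L_u\cap F|=1$. Let $\Col(t,w)$, $w\ge t$, be the operation which
coloured $t$. Since $c(t)\in L_u$, the left neighbour $u$ of $t$ was not in
the set $Z$ of that operation. So $u\in B(t,w)$, and $\mu(t\mid D_u)<2$ held
at that time. By Lemma~\ref{lem:basic}(c), $u$ has no neighbour in $(t,w]$,
so $D_u$ has not changed since. All vertices of $D(u,t)\subseteq D_u$ are
neighbours of $t$, and (M1) and (M2) give
\[
 \mu(D_u)>\mu(D_u\cup\{t\})-2\ge\mu(D(u,t)\cup\{t\})-2\ge\mu(D(u,t))+1 .
\]
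Hence $|L_u|\ge\ell+1$, as required.
\end{proof}

\begin{theorem}\label{thm:round}
Given a capped graph with its order and a fractional colouring of total
weight $W\le n$, Algorithm~1 finds in polynomial time a proper colouring
with at most $3W$ colours. In particular, $\chi(G)\le3\chi_f(G)$ for every
capped graph $G$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:colour} and~\ref{lem:shrink}, all $O(n+|E|)$ operations
succeed, and each takes polynomial time. Every vertex $t$ is coloured in
round $t$ at the latest. The colouring is proper, and it uses at most
$\mu(V)\le3W$ colours.
\end{proof}

\subsection{Computing a colouring of a polygon}

To run Algorithm~1, we need a fractional colouring. It comes from a dynamic
program over intervals, of the kind familiar from circle
graphs~\cite{Gavril}.

\begin{lemma}\label{lem:frac}
Given a capped graph with its order, an optimal fractional colouring can be
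computed in polynomial time.
\end{lemma}

\begin{proof}
The separation problem for the dual of the fractional colouring linear
program is the maximum-weight independent set problem. If the latter can be
solved in polynomial time, then the ellipsoid method finds an optimal
fractional colouring, listed by its non-zero weights, in polynomial
time~\cite{GLS}.

Given vertex weights $w_i\ge0$, let $f(J)$ be the maximum weight of an
independent set within an interval $J$ of vertices, with $f(\emptyset)=0$.
Let $i=\min J$. Deleting $i$ and its neighbours splits $J$ into maximal
intervals $J_1,\dots,J_m$. No edge $bd$ with $b<d$ joins two of them:
otherwise $i$ has a neighbour in $(b,d)$, and is adjacent to $d$ by
Lemma~\ref{lem:basic}(a). Therefore
\[
 f(J)=\max\bigl\{f(J\setminus\{i\}),\ w_i+f(J_1)+\dots+f(J_m)\bigr\},
\]
which yields an optimal set with $O(n^3)$ arithmetic operations.
\end{proof}

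\begin{theorem}[Davies, Krawczyk, McCarty and Walczak~\cite{DKMW}]
\label{thm:three}
Given an induced subgraph of the visibility graph of a simple polygon, with
its vertices ordered along the boundary, one can partition its vertex set in
polynomial time into three sets, each inducing a capped graph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split $G$ into capped graphs $G_1,G_2,G_3$ by Theorem~\ref{thm:three}. By
Lemma~\ref{lem:frac} and Theorem~\ref{thm:round}, we can colour $G_i$ with
at most $3\chi_f(G_i)\le3\chi_f(G)$ colours. We use disjoint sets of colours
for the three graphs.
\end{proof}

\section{Hardness of approximation below the ratio 2}\label{sec:hard}

In this section we prove that the ratio in Theorem~\ref{thm:main} cannot be
brought below $2$. As in the reduction of~\cite{CHR}, our polygon has a
chain with teeth facing a chain with pinhole pockets. We put cliques into
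both the teeth and the pockets, and apply a pigeonhole argument in the
manner of Tutte's construction of triangle-free graphs with large chromatic
number. We reduce from the following problem.

\begin{theorem}[Guruswami and Lee~\cite{GL}]\label{thm:GL}
For all fixed integers $Q,k,C\ge2$, it is NP-hard to distinguish the
following two cases for a $Qk$-uniform hypergraph.
\begin{enumerate}
\item[(i)] Its vertices have a $k$-colouring in which every hyperedge
contains at least $Q-1$ vertices of each colour.
\item[(ii)] Every $C$-colouring of its vertices has a monochromatic
hyperedge.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hard}
For every fixed integer $q\ge4$, given a simple polygon with visibility
graph $G$, it is NP-hard to distinguish $\chi(G)\le q^2+4$ from
$\chi(G)\ge q^2+(q-1)^2$. Hence approximating $\chi(G)$ within
$2-\varepsilon$ is NP-hard for every $\varepsilon>0$.
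\end{theorem}

\begin{proof}
Take a hypergraph $(U,\mathcal E)$ from Theorem~\ref{thm:GL} with $Q=k=q$
and $C=2^{2q^2}$. We construct a polygon whose vertex set consists of two
\emph{chains}, a set $T_u$ of $(q-1)^2$ vertices for each $u\in U$, and a
set $K_e=\{p_{e,u}:u\in e\}$ for each $e\in\mathcal E$. It will have the
following properties.
\begin{itemize}
\item Each chain induces a path, and each $T_u$ and each $K_e$ is a clique.
\item No edge joins two different sets $T_u$, or two different sets $K_e$.
\item The vertex $p_{e,u}$ sees all of $T_u$, and nothing of $T_v$ for
$v\ne u$.
\end{itemize}

Number both $U$ and $\mathcal E$ by integers starting from $1$. Put
$M=\max(|U|,|\mathcal E|)$ and $\Lambda=1000M^2$, and let $\delta>0$ be
small. The top chain joins the points of the parabola $y=\Lambda+x^2$ with
abscissae $0$, $3M+3$ and $3u\pm1$ for $u\in U$. The bottom chain joins the
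points of $y=-x^2$ with abscissae $0$, $3M+3$ and $3e\pm\delta$ for
$e\in\mathcal E$. Two vertical sides close the region between them. Call a
line \emph{steep} if it is vertical or its slope exceeds $6M+6$ in absolute
value. A steep line meets each chain at most once.

On the top edge between the abscissae $3u\pm1$, we glue a triangular
\emph{tooth} with apex $s_u=(3u,\Lambda+9u^2+2)$. Put $o_e=(3e,-9e^2)$. By
the choice of $\Lambda$, every line $s_uo_e$ is steep, crosses the interior
of the base of the tooth of $u$, and contains no other apex.

For $u\in e$, let $p_{e,u}$ be the second intersection of the line $s_uo_e$
with the circle of diameter $1$ whose highest point is $o_e$. These points
are distinct and lie within distance $0.01/M$ of $o_e-(0,1)$. So they are
strictly below the bottom chain. For small $\delta$, they are in convex
position together with the ends of the bottom edge between the abscissae
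$3e\pm\delta$. We glue this convex \emph{pocket} to that edge, which becomes
its \emph{opening}.

The cone from $p_{e,u}$ through the opening contains $s_u$ in its interior.
For small $\delta$, it contains no other apex. Finally, we cut off each apex
$s_u$ by a tiny convex arc with $(q-1)^2$ vertices, which form $T_u$. If the
arcs are small enough, then the third property holds. Both $\delta$ and the
size of the arcs can be taken inverse polynomial in $M$, so the construction
takes polynomial time.

Teeth and pockets are convex, which gives the cliques. The region on and
above the top chain is convex too. So a segment between two of its vertices,
other than an edge of the chain, runs strictly above the chain. It then lies
in the polygon only if it stays within one tooth. The same argument applies
below the bottom chain. This proves the first two properties.

Assume that (i) holds. Take $q$ blocks of $q-1$ colours each, and $q$ spare
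colours. If $u$ has colour $i$ in the hypergraph, then colour $T_u$ with the
$(q-1)^2$ colours of the blocks other than the $i$-th. In $K_e$, for each
$i$, give the colours of the $i$-th block to $q-1$ vertices $p_{e,u}$ such
that $u$ has colour $i$. The remaining $q$ vertices of $K_e$ get the spare
colours. With two more colours for each chain, we obtain
$\chi(G)\le q^2+4$.

Assume now that (ii) holds, and consider a proper colouring of $G$ with at
most $2q^2$ colours. Label each $u\in U$ by the set of colours used on
$T_u$. There are at most $C$ labels, so all vertices of some hyperedge $e$
have the same label. The $q^2$ colours of $K_e$ avoid the $(q-1)^2$ colours
of this label. Hence $\chi(G)\ge q^2+(q-1)^2$.
\end{proof}

\begin{remark}
The constant in $\chi\le9\chi_f$ cannot be lowered below $2$ either. Apply
the construction to a complete $q^2$-uniform hypergraph large enough to
satisfy (ii). Mark each $u\in U$ independently with probability $1/q$. Pick
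a random vertex of $T_u$ for each unmarked $u$, and in each $K_e$ a random
vertex $p_{e,u}$ with $u$ marked, if there is one. This independent set
contains each vertex outside the chains with probability at least
$(1-\exp(-q))/q^2$. So $\chi_f(G)\le q^2+5$, while
$\chi(G)\ge q^2+(q-1)^2$.
\end{remark}

\section{Approximate colouring with holes}\label{sec:holes}

A \emph{polygon with holes} arises from a simple polygon by removing the
interiors of pairwise disjoint simple polygons which lie in its interior. In
this section we show that the best ratio is essentially linear in the number
of holes.

The reduction builds on the drawings of Balko, Cibulka and
Valtr~\cite{BCV}, who represent any graph on $N$ vertices by points among
$O(N\log N)$ convex obstacles. The recursive halving, the slightly dilated
spacing and the blockers below come from their work. In our setting, the
corners of the obstacles are vertices too. We therefore add further
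obstacles which make these corners cheap to colour.

\begin{theorem}\label{thm:holes}
Given a polygon with $h$ holes, its visibility graph $G$ can be coloured in
polynomial time with at most $9(h+1)\chi_f(G)$ colours. For every
$\varepsilon>0$, approximating $\chi(G)$ within $h^{1-\varepsilon}$ is
NP-hard, where $h$ is part of the input.
\end{theorem}

\begin{proof}
For the algorithm, draw a vertical line through each hole, avoiding all
vertices. This gives at most $h+1$ slabs. No slab contains a whole hole, so
each slab meets the polygon in disjoint simple polygons. As a slab is
convex, two of its vertices see each other exactly if they do so within one
of these polygons. We apply Theorem~\ref{thm:main} to each polygon, with a
separate set of colours for each slab.

For the hardness, let $H$ be a graph on $\{1,\dots,N\}$. After adding
isolated vertices, we may assume that $N=2^d$ with $d\ge1$. We construct a
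polygon with $h\le N(3d+1)$ holes whose visibility graph $G$ satisfies
\begin{equation}\label{eq:holes}
 \chi(H)\le\chi(G)\le3\chi(H)+3d(2d+3)+4 .
\end{equation}
For $0<\varepsilon<1$ and large $N$, an approximation of $\chi(G)$ within
$h^{1-\varepsilon}$ then approximates $\chi(H)$ within
$N^{1-\varepsilon/2}$. The latter is NP-hard by a theorem of
Zuckerman~\cite{Zuck}.

\paragraph{Scenes.}
Put $\eta=1/(100N^3)$, $\xi(z)=z+\eta z^2$ and $x_i=\xi(i)$. A \emph{scene}
for an interval $I\subseteq\{1,\dots,N\}$ consists of points $p_i$, $i\in I$,
and of pairwise disjoint labelled convex polygons called \emph{obstacles}.
The point $p_i$ has abscissa $x_i$, and no three of the points are
collinear. We require the following.
\begin{enumerate}
\item[(S1)] The segment $p_ip_j$ misses all obstacles if $ij\in E(H)$, and
meets the interior of an obstacle otherwise.
\item[(S2)] Each obstacle lies in an open strip $x_i<x<x_{i+1}$ with
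$i,i+1\in I$.
\item[(S3)] Every segment joining two distinct obstacles with the same label
meets the interior of an obstacle.
\end{enumerate}
We show by induction that an interval of size $2^\ell$ has a scene with at
most $3\ell2^\ell$ obstacles and at most $\ell(2d+3)$ labels. For $\ell=0$,
we take a single point.

For the induction step, split $I$ into its left half $I_0$ and its right
half $I_1$, and take scenes for both with a common set of labels. For
$i\in I_0$ and $j\in I_1$, let $\sigma_{ij}$ be the segment from $(x_i,0)$
to $(x_j,1)$, and call $i+j$ its \emph{sum}. Put $\delta=1/(20N)$. At
heights within $\delta$ of $1/2$, a segment with sum $s$ has abscissa
differing from $s/2$ by at most $\delta N+\eta N^2<0.1$. We add three rows
of obstacles. Below, $\nu(s)$ is the exponent of the largest power of $2$
dividing $s$.

\paragraph{Blockers.}
Fix a sum $s$. At height $y$, the segment $\sigma_{i,s-i}$ has abscissa
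$g_y(i)$, where
\[
 g_y(z)=(1-y)\,\xi(z)+y\,\xi(s-z).
\]
This is a strictly convex quadratic function of $z$. Its minimum is at $z=i$
when $y=(1+2\eta i)/(2+2\eta s)$, and this height differs from $1/2$ by less
than $\eta N<\delta/2$. Let $r_{i}$ be the point of $\sigma_{i,s-i}$ at this
height. Then $r_i$ lies strictly to the left of all other segments with sum
$s$. As $i\ne s/2$, it also lies strictly to the left of the line
$x=g_y(s/2)=\xi(s/2)$.

Take the convex hull of those points $r_i$ for which $\{i,s-i\}$ is a
non-edge of $H$. If it is non-empty, enlarge it slightly to a convex polygon
which contains it in the interior. This \emph{blocker} lies in the box
$|x-s/2|<0.1$, $|y-1/2|<\delta/2$, and satisfies (S2). Its interior meets
the segments of all non-edges with sum $s$, and the blocker misses all other
segments $\sigma_{ij}$. All blockers get one common new label.

\paragraph{Baffles.}
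For each sum $s$, add the rectangle
$[s/2+0.2,\,s/2+0.3]\times[1/2-\beta_s,\,1/2+\beta_s]$, where
$\beta_s\in(\delta/2,\delta)$ is a strictly increasing function of $\nu(s)$.
These \emph{baffles} satisfy (S2) and miss all segments $\sigma_{ij}$. They
get new labels according to $\nu(s)$. Between any two blockers there is a
taller baffle. The same holds between two baffles with equal labels, since
between two integers with equal $\nu$ there is one with larger $\nu$. This
gives (S3) for both rows.

\paragraph{Shutters.}
Choose $0<\gamma<1/4$ such that all obstacles in the scene of $I_0$ have
distance more than $2\gamma$ from all lines $x=x_i$. Put
$\theta=\gamma/(10N)$. For $i,i+1\in I_0$, add the rectangle
$[x_i+\gamma,\,x_{i+1}-\gamma]\times[\theta-\theta_i,\,\theta+\theta_i]$,
where $\theta_i\in(0,\theta/2)$ is a strictly increasing function of
$\nu(i)$. These \emph{shutters} get new labels according to $\nu(i)$, and
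they satisfy (S2) and (S3) as before.

A segment from height $0$ to height $1$ with abscissae in $[0,2N]$ moves
horizontally by at most $0.3\gamma$ before it reaches height $3\theta/2$.
Therefore the segments $\sigma_{ij}$ miss the shutters. On the other hand,
if such a segment starts at an abscissa occupied by an obstacle in the scene
of $I_0$, then it meets the interior of a shutter.

\paragraph{Joining the two scenes.}
Squeeze the scenes of $I_0$ and $I_1$ vertically, by affine maps, into very
thin strips around the lines $y=0$ and $y=1$. Each keeps its properties, and
the strips contain no new obstacles. A line through two points of one half
is almost horizontal, so no three points are collinear.

For $i\in I_0$ and $j\in I_1$, the segment $p_ip_j$ is as close to
$\sigma_{ij}$ as we wish. So it meets the interior of a blocker if
$ij\notin E(H)$, and it misses the new obstacles otherwise. Within the thin
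strips it stays close to the lines $x=x_i$ and $x=x_j$, and so it misses the
old obstacles by (S2). Finally, the shutters give (S3) for two old obstacles
from different halves. We have added at most $3|I|$ obstacles and at most
$2d+3$ labels, which completes the induction.

\paragraph{The polygon.}
Take the scene for $\{1,\dots,N\}$. At each $p_i$, attach a tiny thin
triangle $\Delta_i$ which has $p_i$ as a corner and extends upwards. No
segment $p_ip_j$ is vertical or contains a third point. So we can make the
triangles disjoint from each other and from the obstacles, and let them meet
these segments only at their ends. By (S1), we can also ensure that for
$ij\notin E(H)$, every segment from $\Delta_i$ to $\Delta_j$ meets the
interior of an obstacle. The obstacles and the triangles become the holes of
a large rectangle. There are at most $N(3d+1)$ of them.

The vertices $p_i$ induce $H$, so $\chi(H)\le\chi(G)$. In the other
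direction, the corners of one hole induce a cycle. Three colours for each
colour class of $H$ suffice for the triangles. By (S3), three colours for
each label suffice for the obstacles. Four more colours suffice for the
rectangle, and \eqref{eq:holes} follows.

Each small parameter above has to satisfy strict polynomial inequalities of
bounded degree, each involving a bounded number of earlier coordinates. So
one level of the induction increases the bit length of the coordinates from
$b$ to $O(b+\log N)$. After $d=\log_2N$ levels, it is still polynomial in
$N$, and so is the running time of the reduction.
\end{proof}

\section{Conclusions}

We have shown that the chromatic number of the visibility graph of a simple
polygon is within a constant factor of its fractional chromatic number, and
that it can be approximated within a constant factor in polynomial time.
With $h$ holes, the best ratio lies between $h^{1-\varepsilon}$ and $9(h+1)$
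unless $\mathrm P=\mathrm{NP}$.

We have not determined the best ratio for simple polygons, which lies
between $2$ and $9$ under the same assumption. Any improvement of the factor
$3$ in Theorem~\ref{thm:round} would lower the upper bound. Also, unlike the
$4$-colouring algorithm of~\cite{CHR}, our algorithm needs the boundary
order. We do not know whether a constant ratio can be achieved from the
abstract graph alone.

\end{document}
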